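\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ov}{\overline}
\newcommand{\Hh}{\widehat H}

\title{Reflection Positivity and the Completeness\\ of State-Sum Models with Defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
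We determine which invariants of closed 3-manifolds with surface, line and point defects are unitary Turaev--Viro state sums. The labels of the defects may be arbitrary sets. If the bulk phases are simple and linked by non-zero walls, it is necessary and sufficient that the invariant is multiplicative, is reflection positive and admits a boundary condition. The fusion categories, traced bimodule categories and labels of lines and points are constructed from the invariant, without any assumption of locality. Every such invariant without a boundary condition becomes a state sum after stacking with the mirror image of one of its phases. As a consequence, two simple phases of a unitary defect theory are joined by only finitely many simple walls, up to Euler terms.
\end{abstract}

\section{Introduction}

A three-dimensional topological field theory can be approached from two sides. Axiomatically, it assigns numbers to closed 3-manifolds and vector spaces to closed surfaces. Constructively, it is computed from categorical data by a state sum. The second description is finite and local, but it seems to presuppose much more structure than the first.

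The gap widens when manifolds carry defects. In the axiomatic setting \cite{CMS,CRS}, the labels of strata are elements of arbitrary sets. In the state-sum setting they have a specific form \cite{FSV,KK}: spherical fusion categories for regions, traced bimodule categories for walls, objects of balanced Deligne products for lines, and linear forms on block spaces for points. Farnsteiner and Schweigert \cite{FS} describe the state sum that these labels should define. One sums over simple objects on the 2-cells of a skeleton, evaluates an \emph{extruded graph} around each vertex, and contracts along the edges. They construct the evaluation and leave open the independence of the skeleton. Defect theories of this kind have been constructed by Meusburger \cite{Meu} and, through orbifold completion, by Carqueville and M\"uller \cite{CM}.

These constructions do not tell us whether a Turaev--Viro theory has further defects, nor which defect theories are state sums. This article answers both questions in the unitary case.

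We start with a complex-valued invariant $Z$ of closed defect 3-manifolds. We assume that it is multiplicative and reflection positive, that its bulk phases are simple, and that they are linked by non-zero walls. The main result, Theorem~\ref{main}, says that \emph{if a single phase is of Turaev--Viro type or has a boundary condition, then $Z$ is a state sum on all defect manifolds}. A general phase may be chiral, and then it has no boundary condition. Theorem~\ref{stack} shows that nothing else can go wrong: for every $Z$ as above and every phase $\alpha$, the product
\[
 Z(M)\,\ov{Z_\alpha(M)}
\]
is a state sum. Here $Z_\alpha$ forgets the defects and fills $M$ with the phase $\alpha$.

Earlier converse results start from local data. Once-extended theories are classified in \cite{BDSV,Lim}, and Freed and Teleman \cite{FT} characterize Turaev--Viro theories among fully extended theories by the existence of a boundary. Steffen and Schweigert \cite{SS} obtain a state sum when a spherical fusion category is given on the boundary and satisfies explicit cutting rules. Liu \cite{Liu} constructs a theory from a reflection positive functional on decorated spheres, subject to a finiteness condition. On the non-extended side, a defect theory yields a Gray category with duals \cite{CMS}, and reflection positive defect theories are defined in \cite{Mul}. McNamara and Wang \cite{MW} show that reflection positive partition functions determine Hilbert spaces for closed hypersurfaces. Our task is to descend from there to all codimensions.

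The difficulty is that the axioms only allow cuts along closed surfaces, while a state sum cuts through 2-cells and edges. We proceed in three steps. First, a positivity argument allows us to adjoin a vacuum phase in the presence of unknown defects. We can then remove a ball from each 3-cell, as in \cite{LMWW,SS}. Second, a thickened wall with vacuum on both sides is a two-dimensional unitary theory, and its minimal projections become the state-sum variables. Third, once these variables are fixed, $Z$ becomes a function of abstract networks of spheres, and this function is again reflection positive. The Doplicher--Roberts theorem then supplies a Hilbert space for each edge and a tensor for each vertex. This last step is in the spirit of the characterizations of tensor networks by Szegedy \cite{Sze} and Schrijver \cite{Schr}.

In practice, a computation with unitary defects of a Turaev--Viro phase therefore loses no generality if it is done with labels of the type in \cite{FS}. We do not treat non-unitary theories, and we do not decide when two labelings define the same invariant.

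Section~\ref{prelim} collects the algebraic tools. Section~\ref{sums} introduces defect manifolds, labelings and the state sum. Section~\ref{complete} states and proves the main results. Two longer verifications are placed in appendices: the independence of the skeleton, which we include so that the characterization is self-contained, and the amalgamation of two theories along a common phase.

\section{Algebraic preliminaries}\label{prelim}

Hilbert spaces are complex and finite-dimensional, and inner products are antilinear in the first argument. Manifolds are piecewise linear, compact and oriented. A bar denotes orientation reversal or complex conjugation.

\subsection{Unitary traced bimodule categories}

A unitary fusion category $\A$ carries its canonical spherical structure. A \emph{unitary traced bimodule category} $\M$ is a finite semisimple $C^*$-category, possibly zero or decomposable, with a unitary bimodule structure and a trace $\Tr$ on endomorphisms. The trace is invariant under partial traces on both sides \cite{Scha}, and $\langle g,g'\rangle=\Tr(g^*g')$ is positive definite. We write $d_m=\Tr(\id_m)$ and $\D_\M=\sum_m d_m^2$, the sum running over simple objects. Note that $d_{am}=d_ad_m$. For $x$ simple and $g,g'\in\Hom(x,y)$ we have
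\begin{equation}\label{res}
 g^*g'=d_x^{-1}\langle g,g'\rangle\,\id_x,\qquad \id_y=\sum_x d_x\sum_g gg^*,
\end{equation}
where in the second formula $g$ runs over an orthonormal basis of $\Hom(x,y)$.

A string diagram in $\A$ on a sphere has a numerical value. So does a diagram on a sphere whose equator is labeled in $\M$ and whose hemispheres are labeled in the two acting categories. These values are isotopy invariant. They are conjugated if one reflects the diagram and replaces all morphisms by their adjoints.

\subsection{Hilbert spaces from positivity}

A \emph{dagger compact category} is a symmetric monoidal dagger category with duals in which each coevaluation is the adjoint of the evaluation followed by the symmetry. Bordism categories are examples, with the dagger given by orientation reversal.

We use the Doplicher--Roberts theorem \cite{DR} in the following form \cite{Mug}. A symmetric tensor $C^*$-category with conjugates, direct sums, subobjects, simple unit and trivial twist has a symmetric monoidal $*$-functor to Hilbert spaces, unique up to unitary monoidal isomorphism. For bordism categories, the next lemma is a case of the theorem of McNamara and Wang \cite{MW}.

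\begin{Lemma}\label{fiber}
Let $\mathcal B$ be a small dagger compact category, and let $f\colon\operatorname{End}(1)\to\C$ be a homomorphism of multiplicative monoids. Suppose that the matrix $f(y_j^\dagger y_i)$ is positive semidefinite for every finite family $y_i\colon1\to X$. Then $f$ extends to a symmetric monoidal dagger functor from $\mathcal B$ to Hilbert spaces, uniquely up to unitary monoidal isomorphism.
\end{Lemma}

\begin{proof}
Linearize $\mathcal B$. By duality, the form $f(\tr(u^\dagger v))$ is positive semidefinite on each morphism space. By the Cauchy--Schwarz inequality, $v$ is a null vector if and only if $f(\tr(uv))=0$ for all $u$. Hence the null vectors form a tensor ideal, stable under the dagger. In the quotient, $\operatorname{End}(1)=\C$.

If $y_1,\dots,y_n\colon1\to X$ are orthonormal in the quotient, then $\id_X-\sum_i y_iy_i^\dagger$ is a projection, so $n\le f(\tr\id_X)$. All morphism spaces are therefore finite-dimensional. Since the trace is faithful and positive, adding direct sums and splitting projections gives a symmetric tensor $C^*$-category with conjugates and simple unit. The twist of a simple object is a sign. It is a positive multiple of the curl formed with the given duality, and that curl is the identity. So the twist is trivial, and the Doplicher--Roberts theorem gives the functor. Every dagger functor extending $f$ kills the null vectors, so uniqueness follows as well.
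\end{proof}

\section{Defect manifolds and their state sums}\label{sums}

\subsection{Defect manifolds and positive invariants}

A \emph{signature} consists of four sets of labels, each with a \emph{link}:
\begin{itemize}\itemsep=0pt
\item \emph{phases} $\alpha$, with empty link;
\item \emph{walls} $w$, whose link is an ordered pair of phases;
\item \emph{lines} $\ell$, whose link is a defect circle $C_\ell$;
\item \emph{points} $p$, whose link is a defect 2-sphere $S_p$.
\end{itemize}
Here, inductively, a \emph{defect manifold} is a finitely stratified manifold whose strata of codimension $0,1,2,3$ are labeled by phases, walls, lines and points. Strata are transversal to the boundary. A neighborhood of each stratum is identified with the product of the stratum and the cone on its link. These identifications preserve labels, are compatible where strata meet, and matter for bordisms only up to isotopy. Thus walls are co-oriented and lines are framed. The identifications need not preserve orientations, so $\ov M$ is a defect manifold with the same labels as $M$.

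Each label $\kappa$ has a standard defect ball $B_\kappa$ with boundary $S_\kappa$. It is a plain ball, a ball bisected by a wall, the product $\mathrm{cone}(C_\ell)\times[0,1]$, or $\mathrm{cone}(S_p)$. Let $S^3_w$ be the double of $B_w$.

\begin{Definition}
A \emph{positive invariant} is a complex-valued homeomorphism invariant $Z$ of closed defect 3-manifolds with the following properties.
\begin{enumerate}\itemsep=0pt
\item[(P1)] $Z(\varnothing)=1$ and $Z(M\sqcup M')=Z(M)Z(M')$.
\item[(P2)] If $Y_1,\dots,Y_n$ have the same boundary $\Sigma$, then the matrix $Z(Y_i\cup_\Sigma\ov Y_j)$ is positive semidefinite.
\item[(P3)] Every phase is \emph{simple}, that is, $Z_\alpha(S^2\times S^1)=1$.
\end{enumerate}
Here $Z_\alpha(M)$ is the value on the underlying manifold of $M$, filled with $\alpha$. We call $Z$ \emph{connected} if any two phases are linked by a chain of walls $w$ with $Z(S^3_w)\ne0$. A phase $o$ is a \emph{vacuum} if $Z_o$ is constantly $1$.
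\end{Definition}

By Lemma~\ref{fiber}, invariants with (P1) and (P2) correspond bijectively to isomorphism classes of unitary defect field theories. These are the symmetric monoidal dagger functors $H$ from defect bordisms to Hilbert spaces. Condition (P3) says that $\dim H(S_\alpha)=1$. The vector $H(B_\alpha)$ is non-zero, because $Z_\alpha(S^2\times S^1)$ is a linear function of it. Hence $Z_\alpha(S^3)>0$.

Connectedness costs no generality. If $Z(S^3_w)=0$, then $H(B_w)=0$, and $Z$ vanishes whenever $w$ occurs. Classes of linked phases can therefore be treated separately.

\subsection{Graphs and networks}

Let $C_\alpha$ be the boundary of a plain disk, and $C_w$ the boundary of a disk bisected by $w$. A \emph{seam} is one of the circles $C_\kappa$, for a phase, wall or line $\kappa$, with finitely many additional co-oriented points, called \emph{transparent}. The label $\kappa$ is its \emph{core}.

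A \emph{graph} with core $\kappa$ is drawn on $S_\kappa$ or $\ov S_\kappa$. It has finitely many disjoint parametrized disks, the \emph{nodes}, among them the given disks around the strata of codimension two. Outside the nodes it has co-oriented transparent arcs and circles, disjoint from each other and from the walls. The boundary of each node must be a seam. A node is positive or negative according to the orientation of its parametrization. The transparent curves and the pieces of walls outside the nodes are the \emph{strands}. Graphs need not be connected.

Suppose that we are given finite sets $I_\alpha$ and $I_w$ of \emph{colors}. A coloring assigns an element of $I_w$ to each strand in a wall $w$, and an element of $I_\alpha$ to each transparent strand in the phase $\alpha$. Seams are colored in the same way.

A \emph{network} is a finite collection of graphs, its \emph{vertices}, in which some positive nodes are joined by \emph{edges} to negative nodes with the same seam. The remaining nodes are its \emph{legs}. We also allow edges and loops without vertices. Colored networks are the morphisms of a dagger compact category whose objects are finite sequences of signed colored seams. In a network without legs, the strands join along the edges to cycles, which we call \emph{faces}.

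We need one particular family of graphs. Let $e$ be a colored seam, and choose an arc of its circle that contains at most one wall point. The associated \emph{splitting graph} has a negative node $e$ and positive nodes $e'$ and $e''$. The strands starting in the arc run straight to $e''$. All others run straight to $e'$, which has the same core as $e$. One further strand, with color $x$, joins $e'$ to $e''$. It lies in the wall if the arc contains a wall point, and is transparent otherwise.

\begin{Definition}\label{system}
An \emph{evaluation system} consists of color sets, a weight $d_x>0$ for each color, a Hilbert space $V_e$ for each colored seam, and a linear form $|\Gamma|$ for each colored graph. This form is defined on the tensor product of the $V_e$ at positive nodes and the $\ov V_e$ at negative nodes. We often read it as a linear map with the negative nodes as outputs. We require the following.
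\begin{enumerate}\itemsep=0pt
\item[(E0)] $|\Gamma|$ is invariant under oriented homeomorphisms of defect balls, and $|\ov\Gamma|$ is the adjoint of $|\Gamma|$.
\item[(E1)] Let an edge join distinct vertices $\Gamma$ and $\Gamma'$, and let its core be the core of $\Gamma'$. Contracting $|\Gamma|$ with $|\Gamma'|$ gives the value of the graph obtained by substituting $\Gamma'$ into the node of $\Gamma$. The product graph $e\times[0,1]$ gives $\id_{V_e}$.
\item[(E2)] The maps $T_x\colon V_{e'}\otimes V_{e''}\to V_e$ of a splitting graph satisfy
\[
 T_x^*T_y=\delta_{xy}\,d_x^{-1}\,\id,\qquad \sum_x d_x\,T_xT_x^*=\id.
\]
\item[(E3)] The empty seam $C_\alpha$ has a one-dimensional space. The two-valent seam that interrupts a strand, with colors $m$ and $m'$, has a space of dimension $\delta_{mm'}$. The empty graph on $S_\alpha$ has value $1$, and a single circle of color $m$ has value $d_m$.
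\end{enumerate}
\end{Definition}

\subsection{Unitary labelings}

\begin{Definition}\label{labeling}
A \emph{unitary labeling} of a signature has four levels.
\begin{enumerate}\itemsep=0pt
\item Each phase receives a unitary fusion category $\A_\alpha$.
\item Each wall receives a unitary traced bimodule category $\M_w$ over the categories on its two sides. The colors are the simple objects of $\A_\alpha$ and $\M_w$.
\item Each line receives a $*$-functor $X_\ell$ from its \emph{annular category} to Hilbert spaces. The objects of this category are the colored seams with core $\ell$. Its morphisms are linear combinations of string diagrams on $C_\ell\times[0,1]$, modulo the local relations of the categories at levels 1 and 2. The involution is reflection.
\item Each point receives a linear form $\varphi_p$ on the \emph{string-net space} of $S_p$. This space is spanned by string diagrams with vectors of $X_\ell$, or of its conjugate, at the given nodes. One imposes linearity, the local relations, and the absorption of annular diagrams into nodes.
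\end{enumerate}
\end{Definition}

\begin{Remark}
These are the unitary versions of the labels in \cite{FS}, written in the string-net language of \cite{Kir}. Restricting $X_\ell$ to diagrams along the walls gives a multilinear functor on the adjacent bimodule categories, hence an object of their Deligne product. Strands that cross from one wall to the next provide its balancings, so it is an object of the ray category. If there are no walls, it is an object of the Drinfeld center. If the domains of $S_p$ are disks, the diagrams along the walls form the pre-block space. Inserting the loop $\D_\A^{-1}\sum_a d_a\,a$ in a domain gives the holonomy idempotent, and the string-net space is the block space. The proofs below use only Definition~\ref{labeling}.
\end{Remark}

\begin{Proposition}\label{dictionary}
The graphical calculus associates an evaluation system to every unitary labeling. Every evaluation system arises in this way.
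\end{Proposition}

\begin{proof}
Start with a labeling. If the core of $e$ is a phase or a wall, let $V_e$ be the space of morphisms that fit into the node, with the inner product given by the trace. At a negative node a morphism is read as its adjoint. If the core is $\ell$, put $V_e=X_\ell(e)$. Evaluate graphs by the spherical trace, the bimodule trace, $X_\ell$ or $\varphi_p$, according to their core, and evaluate graphs on $\ov S_p$ by conjugation. Then (E0), (E1) and (E3) are the rules of the graphical calculus. As a function of the object $y$ read along a splitting arc, $V_e$ is a $*$-functor. Applying it to \eqref{res} gives (E2).

Conversely, start with an evaluation system. A graph with core $\alpha$ and exactly one negative node is a planar tangle. By (E0) and (E1), the spaces $V_e$ with core $\alpha$ form a planar algebra \cite{Jon}. Thus they are the morphism spaces of a strict pivotal category whose objects are words in the colors and their formal duals. Its unit is simple by (E3). It is spherical because closed diagrams are evaluated on a sphere.

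In the same way, graphs with core $w$ and one negative node on the equator define a category. Its objects are the words $umv$ with $m\in I_w$ and transparent words $u,v$. Juxtaposition gives commuting actions on both sides. Closing a diagram along the equator defines a trace. It is invariant under partial traces, because an outermost strand can be moved across its hemisphere.

For a seam $e$ whose core is a phase or a wall, let $e^*$ be its reflection. Joining two positive nodes $e$ and $e^*$ by parallel strands gives a bilinear form, which is the trace of the composite of two morphisms. Contracting this graph with its mirror image gives a product graph. By (E0) and (E1), the form therefore equals $(g,h)\mapsto\langle h^*,g\rangle$ for an antiunitary map $h\mapsto h^*$. Its symmetry gives $h^{**}=h$. Substituting this graph turns a negative node into a positive one. Hence (E0) says that $*$ intertwines each tangle with its reflection. So our categories are $C^*$-categories, the actions and dualities are unitary, and the traces are positive.

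By (E3), the colors are pairwise non-isomorphic simple objects of dimension $d_m$. By (E2), the identity of any word is a sum of morphisms that factor through colors. Every word is thus a direct sum of colors. After adding direct sums we have levels 1 and 2.

Graphs with core $\ell$ give maps between the spaces $V_e$ with core $\ell$. They respect composition and local relations by (E1), and adjoints by (E0). This defines $X_\ell$. By (E1) again, the values of graphs on $S_p$ descend to a linear form $\varphi_p$ on the string-net space. By construction, the labeling returns the given system.
\end{proof}

\subsection{Definition of the state sum}

Fix a unitary labeling. For an uncolored network $N$ without legs and a coloring $c$ of its faces, let $\langle N,c\rangle$ be the contraction of all vertex tensors along the edges. Put
\[
 [N]=\sum_c\Big(\prod_{\text{faces }\sigma}d_{c(\sigma)}\Big)\langle N,c\rangle.
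\]

A \emph{skeleton} $P$ of a closed defect manifold $M$ identifies $M$ with a finite complex of convex polytopes in a Euclidean space, such that the closures of strata are subcomplexes. Any triangulation adapted to the defects is an example. Declare the 2-cells outside the walls transparent, and co-orient them. Parametrize the links of edges as seams, using the framing along line defects. The links of the vertices then form a network $N(P)$, whose faces are the 2-cells. The \emph{state sum} is
\begin{equation}\label{statesum}
 |M|_P=[N(P)]\prod_{\text{3-cells }Q}\D_{\A_{\alpha(Q)}}^{-1},
\end{equation}
where $\alpha(Q)$ is the phase of $Q$. A change of the parametrization of an edge outside the lines affects the tensors at its ends by mutually inverse unitaries. A change of co-orientation replaces a color by its dual. So neither choice affects \eqref{statesum}. Without defects, \eqref{statesum} is the Turaev--Viro invariant \cite{TV}.

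\begin{Theorem}\label{exist}
The state sum of a unitary labeling does not depend on the skeleton, and it is a positive invariant. For a wall $w$ between $\alpha$ and $\beta$, we have $|S^3_w|=\D_{\M_w}/(\D_{\A_\alpha}\D_{\A_\beta})$.
\end{Theorem}

The proof is given in Appendix~\ref{appA}.

\section{Completeness of the state sum}\label{complete}

\subsection{Overview of results}

\begin{Theorem}\label{main}
For a connected positive invariant $Z$ on any signature, the following are equivalent.
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] $Z$ is the state sum of a unitary labeling.
\item[\rm(b)] For some phase $\alpha$, the invariant $Z_\alpha$ is the Turaev--Viro invariant of a unitary fusion category.
\item[\rm(c)] $Z$ extends to a connected positive invariant on a larger signature that contains a vacuum.
\end{enumerate}
\end{Theorem}

Condition (c) expresses the existence of a boundary condition. Condition (b) involves only closed manifolds without defects.

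\begin{Theorem}\label{stack}
For every connected positive invariant $Z$ and every phase $\alpha$, the invariant $Z^\sharp(M)=Z(M)\ov{Z_\alpha(M)}$ is the state sum of a unitary labeling.
\end{Theorem}

By the uniqueness in Lemma~\ref{fiber}, these equalities of invariants give unitary isomorphisms of the associated defect field theories. Both theorems use the following lemma, which is proved in Appendix~\ref{appB}.

\begin{Lemma}\label{amalgam}
Let two signatures have a phase $\alpha$, and no other label, in common. Positive invariants $Z'$ and $Z''$ on these signatures with $Z'_\alpha=Z''_\alpha$ have a common extension to a positive invariant on the union.
\end{Lemma}

The implication (a)$\Rightarrow$(b) is clear. Suppose that (b) holds with a category $\A$. Consider the signature with phases $\alpha$ and $o$ and one wall between them. Label the phases by $\A$ and the trivial fusion category, and the wall by the regular module category. By Theorem~\ref{exist}, the state sum is a connected positive invariant with vacuum $o$. Lemma~\ref{amalgam} now gives (c).

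The next three subsections prove (c)$\Rightarrow$(a). Since labelings can be restricted, we may assume that $Z$ itself has a vacuum $o$. Let $H$ be its field theory.

\subsection{Free boundaries}

All defect-free manifolds of phase $o$ with a given boundary define the same unit vector, because all their inner products equal $1$. We may therefore exchange any two of them inside a bordism.

For each phase $\alpha$, fix a chain of non-zero walls from $\alpha$ to $o$. Consider defect surfaces with defect-free boundary circles, and bordisms between them with a defect-free \emph{free boundary}. To each component of the free boundary attach a collar that contains the chosen chain as parallel walls. Then cap the surfaces by disks of phase $o$, and fill the remaining boundary of the bordism by any manifold of phase $o$. By the previous paragraph, applying $H$ gives a well-defined symmetric monoidal dagger functor on such bordisms.

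The space of a disk of phase $\alpha$ is the algebra of insertions at a point of the free boundary. It is commutative, and reflection turns multiplication operators into their adjoints. So it is a commutative $C^*$-algebra. The squared norm of its unit is the value of $S^3$ with a chain of concentric walls. By (P3), this is the product of the $Z(S^3_w)$ along the chain, divided by the $Z_\beta(S^3)$ of the intermediate phases. Hence the algebra is non-zero.

Choose a minimal projection $q_\alpha$ in it. Insert $q_\alpha$ on each component $F$ of phase $\alpha$ of the free boundary, and multiply by $\|q_\alpha\|^{-\chi(F)}$. Restrict each state space to the image of the projection that the cylinder now defines. An insertion can be moved within its component, $q_\alpha$ is a self-adjoint idempotent, and $\chi$ is additive under gluing along circles. The result is therefore again a symmetric monoidal dagger functor $\Hh$. It agrees with $H$ in the absence of free boundary, and for each phase
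\begin{equation}\label{normal}
 \dim\Hh(D^2)=1,\qquad \Hh(\text{ball with free boundary})=1.
\end{equation}

A collar of a free boundary sphere defines a multiple of $H(B_\alpha)$, by (P3). Closing it with a ball shows that the multiple is $Z_\alpha(S^3)^{-1}$. Thus
\begin{equation}\label{hole}
 \text{removing a ball of phase $\alpha$ multiplies $\Hh$ by $Z_\alpha(S^3)^{-1}$.}
\end{equation}

\subsection{State-sum variables}

Let $\kappa$ be a wall or a phase. For a surface $F$, consider $F\times[-1,1]$ with free boundary $F\times\{\pm1\}$. If $\kappa$ is a wall, place it at $F\times\{0\}$; if it is a phase, fill the product with it. Applying $\Hh$ gives a unitary two-dimensional field theory. Its circle space is a commutative $C^*$-algebra, whose minimal projections $p_m$ form an orthogonal basis. We define the color set $I_\kappa$ to be the set of these projections, and put $d_m=\|p_m\|$.

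The cylinder with $p_m$ inserted is the projection onto the unit vector $p_m/d_m$. Cutting along circles therefore shows that a surface $F$ with $p_m$ on every component defines the vector
\begin{equation}\label{neck}
 d_m^{\chi(F)}\bigotimes_{\text{circles of }\partial F}\frac{p_m}{d_m}.
\end{equation}
Applying \eqref{hole} twice to $S^3$ gives
\begin{equation}\label{dimension}
 \sum_{a\in I_\alpha}d_a^2=\Hh(S^2\times[-1,1])=Z_\alpha(S^3)^{-1}.
\end{equation}

\subsection{Edge spaces and vertex evaluations}

A colored network $N$ determines a defect handlebody $U(N)$. Take the standard ball at each vertex, and glue these balls along the node disks as prescribed by the edges. Edges and loops without vertices give solid cylinders and solid tori. The strands are drawn on $\partial U(N)$.

If $N$ has no legs, the strands form colored circles, and these contain all the defects of the boundary. For a circle of color $m$, feed the vector $p_m/d_m$ into an annular neighborhood. Leave the rest of the boundary free, and let $f(N)$ be the resulting value of $\Hh$.

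We may instead attach a thickened surface $F\times[-1,1]$ along the circles, where $F=\bigsqcup_mF_m$ and $F_m$ is bounded by the circles of color $m$. If each component of $F_m$ carries $p_m$, then \eqref{neck} gives
\begin{equation}\label{facet}
 \Hh\big(U(N)\cup F\times[-1,1]\big)=f(N)\prod_m d_m^{\chi(F_m)}.
\end{equation}

\begin{Lemma}\label{netpos}
The function $f$ satisfies the hypotheses of Lemma~\ref{fiber}.
\end{Lemma}

\begin{proof}
Multiplicativity is clear. Let $N_1,\dots,N_n$ have the same legs, and let $\Delta$ be the disjoint union of the leg disks. The open strands of each $N_i$ pair up the marked points of $\partial\Delta$. These pairings depend on $i$, so we fix the one given by $N_1$.

For each of its pairs, attach a band to $\Delta$ that carries a strand joining the two points. This gives a defect surface $\Sigma$ with defect-free boundary. Let $b_m$ be the number of bands of color $m$. Glue $\Sigma\times[0,1]$ to $U(N_i)$ along $\Delta\times\{0\}$. The strands of $N_i$ and of the bands in $\Sigma\times\{0\}$ now form circles, say $n_{i,m}$ of color $m$. Cap each of them by a thickened disk that carries $p_m$. We obtain a vector $\psi_i\in\Hh(\Sigma)$.

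The manifold that computes $\langle\psi_j,\psi_i\rangle$ is $U(N_i\cup\ov N_j)$ with a thickened surface attached. This surface consists of the disks from both sides, joined by one rectangle for each band. Hence $\chi(F_m)=n_{i,m}+n_{j,m}-b_m$. With $\lambda_i=\prod_m d_m^{-n_{i,m}}$, equation \eqref{facet} becomes
\[
 f(N_i\cup\ov N_j)=\langle\lambda_j\psi_j,\lambda_i\psi_i\rangle\prod_m d_m^{b_m}.
\]
This is a positive multiple of a Gram matrix.
\end{proof}

Lemma~\ref{fiber} now provides Hilbert spaces $V_e$ and tensors $|\Gamma|$ whose contractions are the numbers $f(N)$.

\begin{Lemma}\label{axioms}
These data form an evaluation system.
\end{Lemma}

\begin{proof}
To prove a linear relation between the tensors of networks, it suffices to check it after closing up with an arbitrary network. Indeed, the difference of the two sides then has norm zero.

For (E0) and (E1), the two sides have homeomorphic handlebodies with the same colored circles. The statement about adjoints holds because the functor preserves the dagger.

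For (E3), note that $\dim V_e$ is the value of $f$ on a loop. For the empty seam this is $\Hh(D^2\times S^1)=1$, by \eqref{normal}. For the two-valent seam, the solid torus is a thickened annulus, and its value is $\langle p_m,p_{m'}\rangle/(d_md_{m'})=\delta_{mm'}$. The empty graph has value $1$ by \eqref{normal}. The ball with one circle is a thickened disk, with value $\langle1,p_m\rangle/d_m=d_m$.

It remains to prove (E2). The handlebody of $T_xT_x^*$ arises from that of a straight edge by drilling a hole between $e'$ and $e''$. A new circle of color $x$ runs around this hole. In $\sum_xd_xT_xT_x^*$, the annulus around this circle receives the vector $\sum_xp_x=1$. This is the vector of an undecorated thickened disk, which fills the hole. So the sum is the identity.

The handlebody of $T_x^*T_y$ arises from two parallel edges $e'$ and $e''$ by joining them with a thickened rectangle. The free sides of the rectangle have colors $x$ and $y$. Close up the network, and cap all its circles by disks that carry their projections. If $x\ne y$, the rectangle puts $p_x$ and $p_y$ on one connected surface, and the value is zero. If $x=y$, regard the disks and the rectangle as one surface attached to the handlebody with parallel edges. The rectangle lowers $\chi(F_x)$ by one. Applying \eqref{facet} to both descriptions gives $T_x^*T_x=d_x^{-1}\id$.
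\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Only (c)$\Rightarrow$(a) remains. By Lemma~\ref{axioms} and Proposition~\ref{dictionary}, our tensors come from a unitary labeling. By \eqref{dimension}, $\D_{\A_\alpha}=Z_\alpha(S^3)^{-1}$.

Let $P$ be a skeleton of $M$, and remove a ball from each 3-cell. What remains is $U(N(P))$ with a thickened disk attached for each 2-cell. Insert $1=\sum_mp_m$ on each disk. By \eqref{facet}, the value of $\Hh$ is $[N(P)]$. By \eqref{hole}, it is also $Z(M)\prod_Q\D_{\A_{\alpha(Q)}}$. Hence $Z(M)=|M|_P$.
\end{proof}

\subsection{Arbitrary phases}

\begin{proof}[Proof of Theorem~\ref{stack}]
An entrywise product of positive semidefinite matrices is positive semidefinite, so $Z^\sharp$ is a positive invariant. It is connected because $Z_\alpha(S^3)>0$.

We construct a boundary condition by folding. Take the signature with phases $\alpha$ and $o$ and one wall $w$ between them. For a defect manifold $M$ on this signature, let $M_\alpha$ be the closure of the region of phase $\alpha$, and put
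\[
 W(M)=Z_\alpha\big(M_\alpha\cup_\partial\ov M_\alpha\big).
\]
Doubling along the walls commutes with disjoint union, gluing and orientation reversal. So $W$ inherits (P1) and (P2) from $Z_\alpha$. Moreover $W_o=1$, $W_\alpha=|Z_\alpha|^2=Z^\sharp_\alpha$ and $W(S^3_w)=Z_\alpha(S^3)\ne0$. By Lemma~\ref{amalgam}, $Z^\sharp$ satisfies condition (c) of Theorem~\ref{main}.
\end{proof}

The stacking factor does not see the defects, so it can be cancelled in local questions. We illustrate this with a finiteness result that applies to chiral phases as well. Call a wall $w$ \emph{simple} if $Z(S_w\times S^1)=1$. Call walls $w,w'$ with the same link \emph{Euler equivalent} if there is $\lambda>0$ such that changing the label of a closed connected wall $F$ from $w'$ to $w$ always multiplies $Z$ by $\lambda^{\chi(F)}$.

\begin{Corollary}
For a connected positive invariant, the simple walls between two given phases fall into finitely many Euler equivalence classes.
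\end{Corollary}

\begin{proof}
Choose a labeling for $Z^\sharp$. A simple wall $w$ has $Z^\sharp(S_w\times S^1)=1$. The wall in this manifold is connected, so the state sum is additive over the indecomposable summands of $\M_w$. By Theorem~\ref{exist}, each summand contributes the dimension of a non-zero state space. Hence $\M_w$ is indecomposable.

There are only finitely many indecomposable semisimple bimodule categories over two fusion categories \cite[Proposition~3.4.6, Corollary~9.1.6]{EGNO}. Their traces are unique up to scale \cite[Proposition~4.4]{Scha}. Along a closed wall $F$, the state sum uses only the traced bimodule category, since the edge contractions are trace pairings. Scaling the trace by $\lambda$ contributes $\lambda$ for each vertex and 2-cell of $F$, and $\lambda^{-1}$ for each edge. This proves the claim for $Z^\sharp$.

Suppose that $w$ and $w'$ are Euler equivalent for $Z^\sharp$. Consider the formal combination of thickened walls
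\[
 v=(F\times[-1,1])_w-\lambda^{\chi(F)}(F\times[-1,1])_{w'}.
\]
Its squared norm for $Z^\sharp$ is zero. All four terms of this norm have underlying manifold $F\times S^1$, so it is $Z_\alpha(F\times S^1)$ times the squared norm for $Z$. This factor is the dimension of the state space of $F$. It is non-zero because $F$ splits $S^3$ and $Z_\alpha(S^3)\ne0$. Hence $H(v)=0$, which is Euler equivalence for $Z$.
\end{proof}

\appendix

\section{Details on the state sum}\label{appA}

We prove Theorem~\ref{exist} by subdividing cells, as is done without defects in \cite{BK}.

\subsection{Moves on networks}

The following moves preserve $[N]$.
\begin{enumerate}\itemsep=0pt
\item[\textbf C] Contract an edge as in (E1), or insert a product vertex in an edge. The faces and the contraction are unchanged.
\item[\textbf S] Split an edge into two edges that bound a bigon, and absorb the two splitting vertices into the ends by \textbf C. Invariance is the second equation of (E2).
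\item[\textbf D] Cut a face by a two-valent diagonal edge. By (E3), both halves have the same color $m$. The new edge space is spanned by $\id_m$, with squared norm $d_m$. The new edge thus contributes $d_m^{-1}$, and the new face contributes $d_m$.
\end{enumerate}

\begin{Lemma}\label{bisect}
Bisecting a convex 3-cell of phase $\alpha$ by a transparent 2-cell $F$ multiplies $[N]$ by $\D_{\A_\alpha}$.
\end{Lemma}

\begin{proof}
The curve $\partial F$ bounds a disk $K$ in the boundary of the 3-cell. By \textbf D we may assume that $K$ is triangulated.

Let $\sigma$ be a triangle with vertices $r,s,t$. Compare the networks in which $F$ is attached next to $\sigma$ along $rt$ and along $rs\cup st$. In the first, apply \textbf S to the two faces $F$ and $\sigma$ at $rt$. Then $F$ is attached along a new trivalent edge inside $\sigma$. Insert a product vertex $s'$ in this edge, join $s'$ to $s$ by \textbf D, and contract this diagonal. The contraction is allowed, since $s'$ and the diagonal have the same core. The result is the network obtained from the second one by applying \textbf S at $rs$ and at $st$. So the two networks have the same value. A triangulated disk is shellable, so we may assume that $K$ is a single triangle.

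Let $a$ and $m$ be the colors of $F$ and $K$. Apply \textbf S to these two faces at all three edges, with new colors $x_1,x_2,x_3$. The link of each corner now contains two trivalent nodes joined by the strands $a$ and $m$. By \eqref{res}, the $x_i$ have a common value $x$, and each corner gives $d_x^{-1}$ times an inner product. These factors cancel the weights of the three bigons. The inner products contract to $\dim\Hom(x,am)$. What is left is the network without $F$, in which $K$ has color $x$ and weight
\[
 \sum_{a,m}d_ad_m\dim\Hom(x,am)=\sum_ad_a\,d_{a^*x}=\D_{\A_\alpha}d_x.
\]
Here we have written the action on the left; the other side is the same.
\end{proof}

\subsection{Proof of Theorem~\ref{exist}}

Cutting a skeleton by a hyperplane amounts to bisecting first edges, then 2-cells, then 3-cells. By \textbf C, \textbf D and Lemma~\ref{bisect}, this preserves \eqref{statesum}. Let $P'$ be a subdivision of $P$. Choose finitely many hyperplanes such that every cell of $P$ and $P'$ is an intersection of their closed half-spaces. Cutting $P$ or $P'$ by all of them gives the same complex, so $|M|_P=|M|_{P'}$. Any two skeleta have isomorphic simplicial subdivisions. This proves independence of the skeleton.

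Property (P1) is clear, and (P3) is the value of the Turaev--Viro invariant on $S^2\times S^1$. For (P2), triangulate $Y_1,\dots,Y_n$ so that they agree on $\Sigma$, and join $Y_i$ to $\ov Y_j$ by a collar of prisms. Fix the colors $c$ of the 2-cells that cross the collar. The part of the sum that belongs to $Y_i$ is then a vector $\psi_{i,c}$ in the tensor product of the spaces of the crossing edges. By (E0),
\[
 |Y_i\cup\ov Y_j|=\sum_c\mu_c\,\langle\psi_{j,c},\psi_{i,c}\rangle,
\]
where $\mu_c>0$ is the product of the weights of the crossing 2-cells and 3-cells. This matrix is positive semidefinite.

Finally, glue $S^3_w$ from two regular tetrahedra along the wall. Cutting them by their planes of symmetry gives a triangulation, so by the same moves we may use the two tetrahedra in \eqref{statesum}. All edges are two-valent. A color $m$ therefore contributes $d_m^{4-6+4}=d_m^2$, which gives the stated value.\qed

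\section{Details on amalgamation}\label{appB}

We prove Lemma~\ref{amalgam}. Let $H'$ and $H''$ be the field theories of $Z'$ and $Z''$. By the uniqueness in Lemma~\ref{fiber}, we may identify their restrictions to defect-free bordisms of phase $\alpha$. Call the common restriction $H$.

Let $M$ be a closed defect manifold on the union of the signatures. For each signature, take the closure of its strata other than those labeled $\alpha$. These two sets are disjoint, since each local model belongs to a single signature. So a closed surface of phase $\alpha$ divides $M$ into parts $M'$ and $M''$, one for each signature. Define $Z(M)$ by pairing $H'(M')$ with $H''(M'')$. Any choice of $M'$ contains a small regular neighborhood of the first set, and differs from it by a defect-free bordism of phase $\alpha$. Hence $Z$ is well defined. It extends $Z'$ and $Z''$, and it satisfies (P1) and (P3).

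For (P2), let $Y_1,\dots,Y_n$ have boundary $\Sigma$. Using regular neighborhoods again, write
\[
 \Sigma=\Sigma'\cup_C\Sigma'',\qquad Y_i=Y_i'\cup_{F_i}Y_i''.
\]
Here $F_i$ is a defect-free surface of phase $\alpha$ with boundary $C$, oriented so that $\partial Y_i'=\Sigma'\cup F_i$. Put
\[
 R=\bigoplus_{i,j}R_{ij},\qquad R_{ij}=H(F_i\cup_C\ov F_j).
\]
Take the cylinders over $F_i\cup\ov F_k$ and $F_k\cup\ov F_j$, and glue the two copies of $F_k$ at their outgoing ends. This bordism defines an associative product $R_{ik}\otimes R_{kj}\to R_{ij}$. The thickened surfaces $F_i\times[0,1]$ give units $1_i\in R_{ii}$, and orientation reversal gives an involution $R_{ij}\to R_{ji}$. We have
\[
 \langle xy,z\rangle=\langle y,x^*z\rangle=\langle x,zy^*\rangle,
\]
because all three expressions are computed by the same bordism. So $R$ is a $C^*$-algebra, and $\langle x,y\rangle=\tau(x^*y)$ for a faithful positive trace $\tau$.

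Define $z',z''\in R$ by
\[
 z'_{ij}=H'\big(Y_i'\cup_{\Sigma'}\ov{Y_j'}\big),\qquad z''_{ij}=H''\big(\ov{Y_i''}\cup_{\Sigma''}Y_j''\big).
\]
Then $Z(Y_i\cup\ov Y_j)=\langle z''_{ij},z'_{ij}\rangle$. For $x\in R$, let $\xi_{ik}\in H'(\Sigma'\cup F_k)$ be the vector obtained by gluing $(x_{ik})^*$ to $Y_i'$ along $F_i$. Cutting along the closed surface $\Sigma'\cup F_k$ gives
\[
 \tau(x^*z'x)=\sum_k\Big\|\sum_i\xi_{ik}\Big\|^2\ge0.
\]
Thus $z'$ is a positive element of $R$, and by the same argument so is $z''$. For complex numbers $c_i$ and $c=\sum_ic_i1_i$, we conclude that
\[
 \sum_{i,j}c_i\ov c_j\,Z(Y_i\cup\ov Y_j)=\tau(z''\,c\,z'c^*)\ge0.
\]
This is (P2).\qed

\end{document}
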